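# LARGE DEVIATIONS FOR STOCHASTIC REACTION-DIFFUSION EQUATIONS WITHOUT CONTROLLED PROCESSES

Claude

*Autonomous unpublished manuscript*

Budhiraja, Dupuis and Maroulas proved a uniform Laplace principle, in Hölder norm, for reaction-diffusion equations with small multiplicative space-time white noise. Their argument passes through a variational representation and the weak convergence of controlled solutions. We give a short proof of the same theorem that uses neither. One supermartingale inequality gives both large deviation bounds, and exponential tightness is the ordinary moment estimate for the solution, taken at the exponent $p=1/\epsilon$. In a separate argument we also obtain their general criterion for Brownian functionals without the variational representation.

## 1. Introduction

Small noise large deviations for stochastic differential equations go back to Freidlin and Wentzell [12]. For the finite dimensional equation

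$$dX^\epsilon=b(X^\epsilon)\,dt+\sqrt\epsilon\,\sigma(X^\epsilon)\,dW,\tag{1.1}$$

the probability of staying near a path $f$ is roughly $e^{-I(f)/\epsilon}$. Here $I(f)$ is the least value of $\frac12\int|u|^2dt$ over those $u$ for which $f$ solves the *skeleton equation* $\dot f=b(f)+\sigma(f)u$.

This paper concerns the corresponding result for reaction-diffusion equations driven by a Brownian sheet. Bounded diffusion coefficients were treated by Sowers [20] and by Kallianpur and Xiong [14], and unbounded ones, in a different setting, by Cerrai and Röckner [5]. Budhiraja, Dupuis and Maroulas ([4], Theorem 9) obtained the Laplace principle in Hölder norm, uniformly over compact sets of initial data, for coefficients of linear growth and an arbitrary bounded open domain. We reprove that theorem under the same hypotheses. It is Theorem 3 below.

The proof in [4] starts from the variational representation of [2, 3] and derives from it a general criterion. To verify the criterion one solves the stochastic equation perturbed by random controls, solves the skeleton equation, proves moment and Hölder bounds uniformly in the controls, and identifies weak limits. The representation has since received a shorter proof [17], and the criterion more convenient forms [18, 19]. These versions still require the representation, the controlled stochastic equation, and existence and compactness for the skeleton equation.

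Our proof uses only two properties of the model. For (1.1) they would read as follows:

- the skeleton equation has at most one solution;
- a Hölder norm of $X^\epsilon$ is bounded in $L^{1/\epsilon}(\mathbb P)$, uniformly for small $\epsilon$.

The second property gives exponential tightness, which is often regarded as the difficult part of a direct proof. It costs no more than a fixed moment: the $L^p$ inequality for stochastic integrals has constant $\sqrt p$, and $\sqrt\epsilon\sqrt p=1$ when $p=1/\epsilon$. Everything else follows from the fact that a stochastic exponential has mean at most one. The proof of Theorem 3 involves no controlled stochastic equation, Girsanov theorem, martingale representation, weak convergence or approximating system. The skeleton equation is never solved, and compactness of the level sets is a consequence of the lower bound.

The ingredients have earlier sources. The closest work is that of de Acosta [6, 7], who derived nonconvex large deviation principles from an abstract exponential martingale condition and a uniqueness hypothesis, with applications to equations in $\mathbb R^d$ and to recursive schemes. Section 3 is a version of his scheme in which the exponent is quadratic, so that the Riesz theorem replaces the subdifferentiability conditions. That use of the Riesz theorem is familiar from hydrodynamic limits [15], and martingale upper bounds have been used for other stochastic PDEs (see, e.g., [13]). Moments of order $1/\epsilon$ appear in Xu and Zhang [22], and moment bounds for mild solutions in exponentially weighted norms in Foondun and Khoshnevisan [11]. A different route from moments to exponential estimates, through the variational representation, is taken in [1]. Our contribution is to show that these elementary tools together yield the full theorem of [4].

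The paper is arranged as follows. Section 2 fixes definitions. Section 3 proves a uniform Laplace principle for a general class of stochastic equations, and Section 4 applies it to reaction-diffusion equations. Section 5, which is not needed for Theorem 3, treats the general criterion ([4], Theorems 5–7). Postponed proofs are in the Appendix.

Throughout, $\inf\emptyset=\infty$ and $|Y|_p=(\mathbb E|Y|^p)^{1/p}$. For a function $\psi$ on a subset of a Euclidean space, $[\psi]_\alpha=\sup_{z\ne z'}|\psi(z)-\psi(z')|/|z-z'|^\alpha$. The letter $c$ denotes a finite constant that may change from line to line.

## 2. Preliminaries

*Large deviation bounds and Laplace asymptotics.* Let $\mathcal E_0$ and $\mathcal E$ be metric spaces. We do not assume separability, since Hölder spaces lack it. For $\epsilon>0$ and $x\in\mathcal E_0$, let $X^{\epsilon,x}$ be an $\mathcal E$ valued random variable and let $I_x:\mathcal E\to[0,\infty]$. Write $I_x(A)=\inf_A I_x$.

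**Definition 1.** The family $\{X^{\epsilon,x}\}$ satisfies the *uniform Laplace principle* with rate functions $I_x$ if the following hold for every compact $K\subset\mathcal E_0$.

1. For each $M<\infty$, the set $\bigcup_{x\in K}\{f:I_x(f)\le M\}$ is compact.
2. For each bounded continuous $h:\mathcal E\to\mathbb R$,
$$\lim_{\epsilon\to0}\sup_{x\in K}\Big|\epsilon\log\mathbb E e^{-h(X^{\epsilon,x})/\epsilon}+\inf_{\mathcal E}(h+I_x)\Big|=0.$$

It is enough to work along sequences. This standard reduction (cf. [9], Section 1.2) is proved in the Appendix.

**Lemma 1.** *Suppose that part 1 of Definition 1 holds. Suppose also that whenever $\epsilon_n\to0$ and $x_n\to x$, the variables $X_n=X^{\epsilon_n,x_n}$ satisfy*

$$\limsup_n\epsilon_n\log\mathbb P(X_n\in A)\le-I_x(A)\quad\text{for closed }A,\tag{2.1}$$

$$\liminf_n\epsilon_n\log\mathbb P(X_n\in O)\ge-I_x(O)\quad\text{for open }O.\tag{2.2}$$

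*Then part 2 holds as well.*

*Infinite dimensional Brownian motions.* Fix $T>0$ and a filtered probability space satisfying the usual conditions. The noise $W$ is one of the following, each with an associated Hilbert space $U$:

- a Brownian sheet on $[0,T]\times\mathcal O$, where $\mathcal O\subset\mathbb R^d$ is bounded and open, with $U=L^2(\mathcal O)$ (see [21]);
- a sequence of independent standard Brownian motions, with $U=l_2$;
- a $Q$-Wiener process in a separable Hilbert space $H$, with $U=Q^{1/2}H$.

Let $\mathcal H=L^2([0,T]:U)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. For predictable $v$ with $\|v\|<\infty$ a.s., let $W(v)$ be its stochastic integral over $[0,T]$, and put

$$\mathsf e(v)=\exp\big(W(v)-\tfrac12\|v\|^2\big).$$

This is the terminal value of a positive local martingale started at 1, so

$$\mathbb E\,\mathsf e(v)\le1.\tag{2.3}$$

For deterministic $u\in\mathcal H$, the variable $W(u)$ is centered Gaussian with variance $\|u\|^2$. Hence $d\mathbb Q^{\epsilon,u}=\mathsf e(u/\sqrt\epsilon)\,d\mathbb P$ defines a probability measure, and $\mathbb E\,\mathsf e(u/\sqrt\epsilon)^\theta=e^{\theta(\theta-1)\|u\|^2/(2\epsilon)}$. By Hölder's inequality, for every event $E$ and $\theta>1$,

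$$\mathbb Q^{\epsilon,u}(E)^{\theta/(\theta-1)}\le e^{\theta\|u\|^2/(2\epsilon)}\,\mathbb P(E).\tag{2.4}$$

Since $\theta$ can be taken close to 1, it follows that when $\epsilon_n\to0$,

$$\mathbb Q^{\epsilon_n,u}(E_n)\to1\quad\Longrightarrow\quad\liminf_n\epsilon_n\log\mathbb P(E_n)\ge-\tfrac12\|u\|^2.\tag{2.5}$$

## 3. Large deviations for equations driven by infinite dimensional Brownian motions

We regard a stochastic equation as a collection of scalar identities. Let $D$ be an index set. For each $z\in D$, let $a_z:\mathcal E_0\times\mathcal E\to\mathbb R$ and $b_z:\mathcal E\to\mathcal H$ be continuous. The skeleton equation with control $u\in\mathcal H$ is

$$a_z(x,f)=\langle b_z(f),u\rangle\quad\text{for all }z\in D.\tag{3.1}$$

Let $\mathcal U(x,f)$ be the set of $u\in\mathcal H$ for which (3.1) holds, and define

$$I_x(f)=\inf\{\tfrac12\|u\|^2:u\in\mathcal U(x,f)\}.\tag{3.2}$$

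**Assumption 1.**

1. For all $\epsilon,x,z$, the process $b_z(X^{\epsilon,x})$ is predictable and
$$a_z(x,X^{\epsilon,x})=\sqrt\epsilon\,W\big(b_z(X^{\epsilon,x})\big)\quad\text{a.s.}\tag{3.3}$$
2. For each $x$ and $u$, at most one $f\in\mathcal E$ satisfies (3.1).
3. For each compact $K\subset\mathcal E_0$ and $L<\infty$, there is a compact $C\subset\mathcal E$ such that $\sup_{x\in K}\mathbb P(X^{\epsilon,x}\notin C)\le e^{-L/\epsilon}$ for all small $\epsilon$.

**Theorem 1.** *Under Assumption 1, $\{X^{\epsilon,x}\}$ satisfies the uniform Laplace principle with the rate functions (3.2).*

Let $\mathcal V$ be the space of finite linear combinations of the pairs $(a_z,b_z)$. Both (3.1) and (3.3) extend by linearity to every $(a,b)\in\mathcal V$. For $u\in\mathcal H$, set

$$\Lambda^u_{a,b}(x,f)=a(x,f)-\langle b(f),u\rangle-\tfrac12\|b(f)\|^2,\qquad J^u=\sup_{(a,b)\in\mathcal V}\Lambda^u_{a,b}.$$

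The function $J^u$ is nonnegative. As a supremum of continuous functions, it is lower semicontinuous on $\mathcal E_0\times\mathcal E$.

**Lemma 2.** *We have $J^u(x,f)=\inf\{\frac12\|v-u\|^2:v\in\mathcal U(x,f)\}$, and the infimum is attained when finite. In particular, $J^0(x,f)=I_x(f)$, and $J^u(x,f)=0$ only if $u\in\mathcal U(x,f)$.*

*Proof.* If $v\in\mathcal U(x,f)$, then

$$\Lambda^u_{a,b}(x,f)=\langle b(f),v-u\rangle-\tfrac12\|b(f)\|^2\le\tfrac12\|v-u\|^2.$$

Conversely, suppose $J=J^u(x,f)<\infty$. Optimizing over real multiples of $(a,b)$ gives

$$|a(x,f)-\langle b(f),u\rangle|\le\sqrt{2J}\,\|b(f)\|,\qquad(a,b)\in\mathcal V.$$

So $b(f)\mapsto a(x,f)-\langle b(f),u\rangle$ is a well defined linear functional, of norm at most $\sqrt{2J}$, on a subspace of $\mathcal H$. By the Riesz theorem it is represented by some $w$ with $\frac12\|w\|^2\le J$. Then $u+w\in\mathcal U(x,f)$. $\square$

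For the rest of the section, $\epsilon_n\to0$, $x_n\to x$ and $X_n=X^{\epsilon_n,x_n}$.

**Lemma 3.** *For every $u\in\mathcal H$ and compact $C\subset\mathcal E$,*

$$\limsup_n\epsilon_n\log\mathbb Q^{\epsilon_n,u}(X_n\in C)\le-\inf_{f\in C}J^u(x,f).$$

*Proof.* For $(a,b)\in\mathcal V$, equation (3.3) gives

$$\mathsf e\Big(\frac{u+b(X_n)}{\sqrt{\epsilon_n}}\Big)=\mathsf e\Big(\frac u{\sqrt{\epsilon_n}}\Big)\exp\Big(\frac{\Lambda^u_{a,b}(x_n,X_n)}{\epsilon_n}\Big).$$

By (2.3) and Markov's inequality, for every real $m$,

$$\mathbb Q^{\epsilon_n,u}\big(\Lambda^u_{a,b}(x_n,X_n)>m\big)\le e^{-m/\epsilon_n}.$$

Take $m<\inf_CJ^u(x,\cdot)$. The open sets $\{\Lambda^u_{a,b}>m\}$ cover the compact set $\{x\}\times C$, so finitely many of them, say $j$, do so. The same sets cover $\{x_n\}\times C$ for large $n$. For such $n$, $\mathbb Q^{\epsilon_n,u}(X_n\in C)\le je^{-m/\epsilon_n}$. $\square$

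*Proof of Theorem 1.* We check the hypotheses of Lemma 1. In the first two steps, $C$ is the set given by Assumption 1(3) for $K=\{x,x_1,x_2,\dots\}$ and a level $L$.

*Upper bound.* Let $A$ be closed. For large $n$,

$$\mathbb P(X_n\in A)\le\mathbb P(X_n\in A\cap C)+e^{-L/\epsilon_n}.$$

Apply Lemma 3 with $u=0$ to $A\cap C$ and let $L\to\infty$. This gives (2.1).

*Lower bound.* Let $O$ be open, $f\in O$ and $u\in\mathcal U(x,f)$. Take $L>\|u\|^2$. Then (2.4) with $\theta=2$ shows that $\mathbb Q^{\epsilon_n,u}(X_n\notin C)\to0$. By Lemma 2 and Assumption 1(2), $J^u(x,\cdot)$ vanishes only at $f$. Being lower semicontinuous, it has a positive infimum on the compact set $C\setminus O$. So $\mathbb Q^{\epsilon_n,u}(X_n\in C\setminus O)\to0$ by Lemma 3, and therefore $\mathbb Q^{\epsilon_n,u}(X_n\in O)\to1$. Apply (2.5) and optimize over $u$ and $f$ to get (2.2).

*Level sets.* Given a compact $K$ and $M<\infty$, take $C$ from Assumption 1(3) with $L=M+1$. For $x\in K$, the bound (2.2) with $x_n=x$ and $O=\mathcal E\setminus C$ gives $I_x\ge M+1$ outside $C$. Thus $\{(x,f)\in K\times\mathcal E:J^0(x,f)\le M\}$ is a closed subset of $K\times C$. Its projection to $\mathcal E$, which is $\bigcup_{x\in K}\{I_x\le M\}$, is therefore compact. $\square$

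## 4. Stochastic reaction-diffusion systems

### 4.1. The large deviation theorem

Let $W$ be a Brownian sheet on $D=[0,T]\times\mathcal O$, so that $\mathcal H=L^2(D)$. We study the equation

$$\partial_tX=\mathcal L(t)X+R(t,r,X)+\sqrt\epsilon\,F(t,r,X)\dot W,\qquad X(0,\cdot)=x,$$

where $R,F:D\times\mathbb R\to\mathbb R$ are measurable. The linear operators $\mathcal L(t)$ enter only through the kernel $G(t,s,r,q)$ of the evolution system that they generate. For $z=(t,r)\in D$, put

$$g_z(s,q)=G(t,s,r,q)\mathbf 1_{\{s<t\}},\qquad Sx(z)=\int_{\mathcal O}G(t,0,r,q)x(q)\,dq,$$

with $Sx(0,\cdot)=x$. Write $R[f](z)=R(z,f(z))$ and $F[f](z)=F(z,f(z))$. A *mild solution* is a continuous adapted random field $X$ such that, for each $z\in D$,

$$X(z)=Sx(z)+\langle g_z,R[X]\rangle+\sqrt\epsilon\,W(g_zF[X])\quad\text{a.s.}\tag{4.1}$$

Let $\mathbb B_\alpha$ be the space of functions on $\mathcal O$ with finite norm $\sup|\psi|+[\psi]_\alpha$. The following is Assumption 4 of [4], and it is in force throughout this section.

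**Assumption 2.** There are $k<\infty$ and $\gamma\in(d,\infty)$ such that, with $\kappa=d/\gamma$ and $\bar\alpha=(1-\kappa)/2$, the following hold for every $\alpha\in(0,\bar\alpha)$.

1. For $0\le s<t\le T$ and $r,q\in\mathcal O$,
$$\int_{\mathcal O}|G(t,s,r,q')|\,dq'\le k,\qquad|G(t,s,r,q)|\le k(t-s)^{-\kappa}.\tag{4.2}$$
2. For $0\le s<t_1\le t_2\le T$ and $r_1,r_2,q\in\mathcal O$,
$$|G(t_1,s,r_1,q)-G(t_2,s,r_2,q)|\le k\Big[\frac{(t_2-t_1)^{1-\kappa}}{t_1-s}+\frac{|r_1-r_2|^{2\alpha}}{(t_1-s)^{\kappa+2\alpha/\gamma}}\Big].\tag{4.3}$$
3. For $z\in D$ and $y,y'\in\mathbb R$,
$$|R(z,y)-R(z,y')|+|F(z,y)-F(z,y')|\le k|y-y'|,$$
$$|R(z,y)|+|F(z,y)|\le k(1+|y|).$$
4. $S$ maps $\mathbb B_\alpha$ continuously into $\mathcal C([0,T]:\mathbb B_\alpha)$.

By (4.2),

$$\int_{\mathcal O}G(t,s,r,q)^2\,dq\le k^2(t-s)^{-\kappa},\tag{4.4}$$

and so $g_z\in\mathcal H$.

Fix $\alpha\in(0,\bar\alpha)$, and let $\mathcal E_0=\mathbb B_\alpha$ and $\mathcal E=\mathcal C([0,T]:\mathbb B_\alpha)$. As in [4], the processes under study are defined by Kotelenez's existence theorem [16] (quoted as Theorem 8 in [4]).

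**Theorem 2.** *For $\epsilon>0$ and $x\in\mathbb B_\alpha$ there is a unique mild solution $X^{\epsilon,x}$. It is an $\mathcal E$ valued random variable, and $\sup_{z\in D}|X^{\epsilon,x}(z)|_p<\infty$ for every $p\in[1,\infty)$.*

Only the finiteness of these moments will be used. The skeleton equation is

$$f(z)=Sx(z)+\langle g_z,R[f]\rangle+\langle g_zF[f],u\rangle,\qquad z\in D,\tag{4.5}$$

and for $f\in\mathcal E$ we set

$$I_x(f)=\inf\Big\{\tfrac12\int_Du^2:\ u\in L^2(D)\text{ and (4.5) holds}\Big\}.\tag{4.6}$$

We can now state the main result.

**Theorem 3** ([4], Theorem 9). *Each $I_x$ in (4.6) is a rate function on $\mathcal C([0,T]:\mathbb B_\alpha)$, and these rate functions have compact level sets on compacts. The Laplace principle for $\{X^{\epsilon,x}\}$ holds uniformly for $x$ in compact subsets of $\mathbb B_\alpha$. That is, both parts of Definition 1 are satisfied.*

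**Remark 1.** The factor $\frac12$ in (4.6) is absent from display (5.11) of [4]. This is a misprint: the factor is present in formula (4.8) of that paper, from which (5.11) is obtained.

The two properties of the model that we need are proved in Section 4.2.

**Theorem 4.** *For $x\in\mathbb B_\alpha$ and $u\in L^2(D)$, equation (4.5) has at most one solution in $\mathcal E$.*

**Theorem 5.** *The solutions $X^{\epsilon,x}$ satisfy Assumption 1(3).*

*Proof of Theorem 3.* Take

$$a_z(x,f)=f(z)-Sx(z)-\langle g_z,R[f]\rangle,\qquad b_z(f)=g_zF[f].$$

These maps are continuous by parts 3 and 4 of Assumption 2. The process $b_z(X^{\epsilon,x})$ is predictable because $X^{\epsilon,x}$ is continuous and adapted. Equation (3.3) is now (4.1), and (3.1) is (4.5). Theorems 4 and 5 supply the rest of Assumption 1, so Theorem 1 applies. $\square$

### 4.2. Uniqueness and exponential tightness

We first record two consequences of the kernel bounds. The first is a Gronwall inequality. The second appears in [14], Lemma 4.1.

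**Lemma 4.**

1. *For each $c_0>0$ there is $c_1<\infty$ with the following property. If $\sigma\ge0$, and $m:D\to[0,\infty)$ is bounded and measurable with $m(z)\le\sigma+c_0\|g_zm\|$ for all $z$, then $m\le c_1\sigma$.*
2. *For each $\beta\in(0,\bar\alpha)$ there is $c$ such that $\|g_{z_1}-g_{z_2}\|\le c|z_1-z_2|^\beta$ for all $z_1,z_2\in D$.*

*Proof.* 1. Choose $\lambda>0$ so large that $c_0^2k^2\int_0^T\tau^{-\kappa}e^{-2\lambda\tau}d\tau\le\frac14$, and let $\mu=\sup_De^{-\lambda t}m(t,r)$. By (4.4), $c_0e^{-\lambda t}\|g_{(t,r)}m\|\le\mu/2$. Hence $\mu\le\sigma+\mu/2$, and $m\le2e^{\lambda T}\sigma$.

2. Let $z_i=(t_i,r_i)$ with $t_1\le t_2$, and let $\rho=|z_1-z_2|$. Recall that $2\beta<1-\kappa$ and $\gamma>1$. For $\tau=t_1-s>0$,

$$|g_{z_1}-g_{z_2}|(s,q)\le c\,\tau^{-\kappa}(\rho/\tau)^{2\beta}.$$

This follows from (4.2) when $\tau\le\rho$, and from (4.3), with $\beta$ in place of $\alpha$, when $\tau>\rho$. Also $\int|g_{z_1}-g_{z_2}|(s,q)\,dq\le2k$. So the times $s<t_1$ contribute at most $c\rho^{2\beta}\int_0^T\tau^{-\kappa-2\beta}d\tau\le c\rho^{2\beta}$ to $\|g_{z_1}-g_{z_2}\|^2$. By (4.4), the times $t_1\le s<t_2$ contribute at most $c\rho^{1-\kappa}\le c\rho^{2\beta}$. $\square$

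*Proof of Theorem 4.* Let $f$ and $f'$ be solutions, and let $m=|f-f'|$. The Lipschitz condition and the Cauchy–Schwarz inequality give $m(z)\le k\,\big\|1+|u|\big\|\,\|g_zm\|$. Apply Lemma 4(1) with $\sigma=0$. $\square$

The next two lemmas are Zakai's moment inequality [23] and Kolmogorov's criterion. We include their proofs because the dependence on $p$ matters, and because $\mathcal O$ is an arbitrary bounded open set.

**Lemma 5.** *Let $p\ge2$, and let $\phi$ be predictable with $\int_D|\phi(z)|_p^2\,dz<\infty$. Then $|W(\phi)|_p^2\le p\int_D|\phi(z)|_p^2\,dz$.*

*Proof.* Let $M_t$ be the martingale $W(\phi\mathbf 1_{[0,t]})$, stopped when its absolute value reaches $n$, and let $y(t)=\mathbb E|M_t|^p$. By Itô's formula and Hölder's inequality, $y$ is absolutely continuous and

$$y'(t)\le\tfrac12p(p-1)\,y(t)^{1-2/p}\int_{\mathcal O}|\phi(t,q)|_p^2\,dq\quad\text{a.e.}$$

So for $\delta>0$ the derivative of $(y+\delta)^{2/p}$ is at most $(p-1)\int_{\mathcal O}|\phi(t,q)|_p^2\,dq$. Integrate, let $\delta\to0$, and then let $n\to\infty$ using Fatou's lemma. $\square$

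**Lemma 6.** *Let $0<\alpha'<\beta<1$ and $p\ge p_0=4(d+1)/(\beta-\alpha')$. Let $V$ be a continuous random field on $D$ with $|V(z)-V(z')|_p\le\sigma|z-z'|^\beta$ for all $z,z'$. Then $\big|[V]_{\alpha'}\big|_p\le c\sigma$, where $c$ depends only on $D$, $\alpha'$ and $\beta$.*

*Proof.* For $n\ge0$ let $\delta_n=2^{-n}\operatorname{diam}D$. Take a grid of cubes of diameter $\delta_n$, and form $D_n$ by choosing a point of $D$ in each cube that meets $D$. Let $\Delta_n$ be the maximum of $|V(z)-V(z')|$ over pairs in $D_n\cup D_{n+1}$ at distance at most $3\delta_n$. There are at most $c4^{n(d+1)}$ such pairs, so

$$2^{n\alpha'}|\Delta_n|_p\le2^{n\alpha'}\big(c4^{n(d+1)}\big)^{1/p}\sigma(3\delta_n)^\beta\le c\sigma2^{-n(\beta-\alpha')/2}.$$

Given $z\ne z'$, choose $n$ with $\delta_{n+1}<|z-z'|\le\delta_n$. For each $j\ge n$, approximate $z$ and $z'$ within $\delta_j$ by points of $D_j$. Telescoping and continuity give $|V(z)-V(z')|\le3\sum_{j\ge n}\Delta_j$. Hence $[V]_{\alpha'}\le c\sum_j2^{j\alpha'}\Delta_j$, and it remains to take $L^p$ norms. $\square$

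*Proof of Theorem 5.* Fix a compact $K\subset\mathbb B_\alpha$ and exponents $\alpha<\alpha'<\beta<\bar\alpha$. Let $x\in K$, $\epsilon\le1/p_0$, $X=X^{\epsilon,x}$, and

$$p=1/\epsilon.$$

No constant below depends on $\epsilon$ or $x$. Put $m(z)=1+|X(z)|_p$, which is a bounded function, and for $g\in\mathcal H$ let

$$Y(g)=\langle g,R[X]\rangle+\sqrt\epsilon\,W(gF[X]).$$

Minkowski's inequality, Lemma 5 and the linear growth condition give

$$|Y(g)|_p\le k\int_D|g|m+k\sqrt{\epsilon p}\,\|gm\|\le c_0\|gm\|,\tag{4.7}$$

where $c_0=k(\operatorname{vol}(D)^{1/2}+1)$.

By (4.1), the field $V=X-Sx$ satisfies $V(z)=Y(g_z)$ a.s. Taking $g=g_z$ in (4.7) gives $m(z)\le1+\sup|Sx|+c_0\|g_zm\|$. Since $S(K)$ is bounded, Lemma 4(1) yields $m\le c$. Taking next $g=g_z-g_{z'}$ in (4.7) and using Lemma 4(2), we obtain

$$|V(z)-V(z')|_p\le c|z-z'|^\beta.$$

By Lemma 6 and Markov's inequality,

$$\mathbb P\big([V]_{\alpha'}>N\big)\le(c/N)^{1/\epsilon}=e^{-L/\epsilon}\qquad\text{for }N=ce^L.\tag{4.8}$$

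Let $C_N$ be the set of $v:D\to\mathbb R$ with $v(0,\cdot)=0$ and $[v]_{\alpha'}\le N$. Since $D$ is bounded, $C_N$ is compact in the supremum norm by the Arzelà–Ascoli theorem. For functions on $\mathcal O$ we have

$$[\psi]_\alpha\le[\psi]_{\alpha'}^{\alpha/\alpha'}(2\sup|\psi|)^{1-\alpha/\alpha'}.$$

Applied to $v(t,\cdot)-v(s,\cdot)$, this shows that $C_N\subset\mathcal E$. Applied to $v(t,\cdot)-v'(t,\cdot)$, it shows that uniform convergence within $C_N$ implies convergence in $\mathcal E$. Thus $C_N$ is compact in $\mathcal E$, and so is $C=S(K)+C_N$. By (4.8), $\mathbb P(X\notin C)\le e^{-L/\epsilon}$. $\square$

## 5. Other infinite dimensional models

The general criterion of [4] has many applications beyond Theorem 3, including functionals that are not given by an equation of the form (3.3). We show that it too can be proved without the variational representation. The three kinds of noise from Section 2 are treated together.

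Let $\mathbb W$ be the path space of $W$, with the $\sigma$-field generated by the coordinates. For $u\in\mathcal H$ define $\operatorname{Int}(u)\in\mathbb W$ by $\operatorname{Int}(u)(t)=\int_0^tu(s)\,ds$ or, for the sheet, by $\operatorname{Int}(u)(t,r)=\int_0^t\int_{\mathcal O\cap(-\infty,r]}u$. Let $\mathcal H_N=\{u:\|u\|^2\le N\}$, which is compact and metrizable in the weak topology. Let $\mathcal P^N$ be the class of predictable processes that lie in $\mathcal H_N$ a.s.

Let $\mathcal E_0$ and $\mathcal E$ be Polish, and let $\mathcal G^\epsilon:\mathcal E_0\times\mathbb W\to\mathcal E$, $\epsilon\ge0$, be measurable. Set

$$X^{\epsilon,x}=\mathcal G^\epsilon(x,\sqrt\epsilon W),\qquad I_x(f)=\inf\{\tfrac12\|u\|^2:f=\mathcal G^0(x,\operatorname{Int}(u))\}.$$

**Assumption 3.** The following hold for every $N<\infty$.

1. For compact $K\subset\mathcal E_0$, the set $\Gamma_{N,K}=\{\mathcal G^0(x,\operatorname{Int}(u)):x\in K,\ u\in\mathcal H_N\}$ is compact.
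2. Let $\epsilon_n\to0$ and $x_n\to x$, and let $u_n\in\mathcal P^N$ converge in distribution, in $\mathcal H_N$, to $u$. Then $\mathcal G^{\epsilon_n}(x_n,\sqrt{\epsilon_n}W+\operatorname{Int}(u_n))$ converges in distribution to $\mathcal G^0(x,\operatorname{Int}(u))$.

In [4], part 2 is phrased for families indexed by $\epsilon$. That form implies ours: pass to a subsequence with $\epsilon_n$ decreasing, and extend it to a piecewise constant family.

**Theorem 6** ([4], Theorems 5–7). *Suppose that Assumption 3 holds and that $x\mapsto I_x(f)$ is lower semicontinuous for each $f$. Then $\{X^{\epsilon,x}\}$ satisfies the uniform Laplace principle with rate functions $I_x$.*

In place of the representation we use only the fact that a control of limited energy can steer the noise into a given set.

**Lemma 7.** *Let $B\subset\mathbb W$ be measurable with $\pi=\mathbb P(W\in B)>0$. Let $N>0$ and $\eta<1-\frac2N\log\frac1\pi$. Then $\mathbb P(W+\operatorname{Int}(u)\in B)>\eta$ for some $u\in\mathcal P^N$.*

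Both results are proved in the Appendix. The drift in the proof of Lemma 7 is Föllmer's [10], and the passage to step controls comes from the proofs of the representation in [2, 3, 17]. The saving is that only a lower bound on one probability has to survive this passage, and Fatou's lemma suffices for that.

## APPENDIX

*Proof of Lemma 1.* Put $\varphi_\epsilon(x)=-\epsilon\log\mathbb Ee^{-h(X^{\epsilon,x})/\epsilon}$ and $\varphi(x)=\inf(h+I_x)$. Varadhan's lemma ([8], Theorem 4.3.1) holds in any metric space. It says that (2.1) and (2.2), for a rate function with compact level sets, imply

$$\varphi_{\epsilon_n}(x_n)\to\varphi(x)\qquad\text{whenever }\epsilon_n\to0,\ x_n\to x.\tag{A.1}$$

In particular $\varphi_\epsilon\to\varphi$ pointwise, and $|\varphi|\le\sup|h|$. Given $x_n\to x$, choose $\epsilon_n<1/n$ with $|\varphi_{\epsilon_n}(x_n)-\varphi(x_n)|<1/n$. Then (A.1) gives $\varphi(x_n)\to\varphi(x)$, so $\varphi$ is continuous. Consequently $\varphi_{\epsilon_n}(x_n)-\varphi(x_n)\to0$ for all sequences as in (A.1). This implies uniform convergence on compact sets. $\square$

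*Proof of Lemma 7.* We use two classical theorems.

- Itô's representation theorem: a square integrable functional of $W$ equals its mean plus $W(\phi)$, where $\phi$ is predictable for the augmented filtration of $W$ and $\mathbb E\|\phi\|^2<\infty$.
- Girsanov's theorem: if $\mathbb E\,\mathsf e(v)=1$, then under $\mathsf e(v)\,d\mathbb P$ the process $W-\operatorname{Int}(v)$ is a noise of the same kind as $W$.

For $\delta>0$ let $Z=(\mathbf 1_B(W)+\delta)/(\pi+\delta)$ and $d\mathbb Q=Z\,d\mathbb P$. The variable $Z$ has mean 1, is bounded away from 0, and is at most $1/\pi$. Write $Z=1+W(\phi)$ and let $v(t)=\phi(t)/(1+W(\phi\mathbf 1_{[0,t]}))$. Then $Z=\mathsf e(v)$, and $\|v\|^2$ is integrable under both $\mathbb P$ and $\mathbb Q$. With $\widetilde W=W-\operatorname{Int}(v)$ we have $\log Z=\widetilde W(v)+\frac12\|v\|^2$, so

$$\mathbb E_{\mathbb Q}\|v\|^2=2\,\mathbb E_{\mathbb Q}\log Z\le2\log(1/\pi).$$

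Also $\mathbb Q(W\notin B)\le\delta/\pi$. For small $\delta$, Markov's inequality therefore gives

$$\mathbb E\big[\mathsf e(v);\ W\in B,\ \|v\|^2<N\big]>\eta.\tag{A.2}$$

Call $\bar v:\mathbb W\to\mathcal H$ a *step control* if it is a finite sum $\bar v(w)=\sum_j\xi_j(w)\mathbf 1_{(t_j,t_{j+1}]}$, where each $\xi_j$ is a bounded measurable $U$ valued function of the path up to time $t_j$. By the density of simple integrands, there are step controls $v_n$ with $\mathbb E\|v_n(W)-v\|^2\to0$. Along a subsequence, $\|v_n(W)\|\to\|v\|$ and $\mathsf e(v_n(W))\to\mathsf e(v)$ a.s. By Fatou's lemma, (A.2) remains true with $v$ replaced by $\bar v(W)$ for some step control $\bar v$.

The equation $y=w+\operatorname{Int}(\bar v(y))$ can be solved on one interval $[t_j,t_{j+1}]$ after another. Its unique solution $y=\Psi(w)$ is a measurable, nonanticipative function of $w$. Since $W=\Psi(W-\operatorname{Int}(\bar v(W)))$ and $\bar v$ is bounded, Girsanov's theorem shows that the law of $W$ under $\mathsf e(\bar v(W))\,d\mathbb P$ is the law of $Y=\Psi(W)$ under $\mathbb P$. Hence

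$$\mathbb P\big(Y\in B,\ \|\bar v(Y)\|^2<N\big)>\eta.$$

Let $u$ equal $\bar v(Y)$ until $\|\bar v(Y)\mathbf 1_{[0,t]}\|^2$ reaches $N$, and zero afterwards. Then $u\in\mathcal P^N$, and $W+\operatorname{Int}(u)=Y$ on the event in the last display. $\square$

*Proof of Theorem 6.* We again check the hypotheses of Lemma 1.

*Upper bound.* Let $A$ be closed, and let $M>0$ satisfy $\limsup_n\epsilon_n\log\mathbb P(X_n\in A)>-M$. It suffices to show that $I_x(A)\le M$. For some $M'<M$ we have $\mathbb P(X_n\in A)\ge e^{-M'/\epsilon_n}$ along a subsequence. Apply Lemma 7 with

$$B=\{w:\mathcal G^{\epsilon_n}(x_n,\sqrt{\epsilon_n}w)\in A\},\qquad N=2M/\epsilon_n,\qquad\eta=\tfrac12(1-M'/M),$$

and multiply the resulting control by $\sqrt{\epsilon_n}$. This gives $u_n\in\mathcal P^{2M}$ with

$$\mathbb P\big(\mathcal G^{\epsilon_n}(x_n,\sqrt{\epsilon_n}W+\operatorname{Int}(u_n))\in A\big)>\eta>0.$$

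Since $\mathcal H_{2M}$ is compact, a further subsequence of $u_n$ converges in distribution to some $u$. By Assumption 3(2) and the portmanteau theorem, $\mathcal G^0(x,\operatorname{Int}(u))\in A$ with probability at least $\eta$. Therefore $I_x(A)\le M$.

*Lower bound.* Let $O$ be open and let $u\in\mathcal H$ satisfy $\mathcal G^0(x,\operatorname{Int}(u))\in O$. By Girsanov's theorem, the law of $X_n$ under $\mathbb Q^{\epsilon_n,u}$ is the law of $\mathcal G^{\epsilon_n}(x_n,\sqrt{\epsilon_n}W+\operatorname{Int}(u))$ under $\mathbb P$. Assumption 3(2) gives $\mathbb Q^{\epsilon_n,u}(X_n\in O)\to1$, and (2.5) yields (2.2).

*Level sets.* Here we follow [4]. It suffices to show that $\bigcup_{x\in K}\{I_x\le M\}$ equals the compact set $\bigcap_j\Gamma_{2M+1/j,K}$. The first set is contained in the second by the definition of $I_x$. If $f$ is in the second, then $\inf_{x\in K}I_x(f)\le M$, and this infimum is attained by lower semicontinuity. $\square$
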